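\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{times}
\usepackage[margin=2.0cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\hm}{{\mathcal H}}
\DeclareMathOperator{\oZ}{Z}
\DeclareMathOperator{\oY}{Y}
\DeclareMathOperator{\oD}{D}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\sq}{\mathbin{\vcenter{\hbox{\rule{.3ex}{.3ex}}}}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\fconvs}{\operatorname{Conv}_{\rm sc}(\R^n)}
\newcommand{\fconvf}{\operatorname{Conv}(\R^n;\R)}

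\begin{document}

\title[]{An inclusion-exclusion hierarchy for valuations\\ on convex bodies and convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For all $m\ge2$ and $n\ge 2m+1$, a valuation on convex bodies in $\R^n$ is constructed that satisfies the inclusion-exclusion principle for $m$ bodies and violates it for $m+1$ bodies. It is non-negative, is bounded by affine surface area, and has the same behavior under all affine maps. Epi-translation and rotation invariant examples are obtained on convex functions. In the plane, and for functions of one variable, the principle is shown to hold for every valuation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cK^n$ be the space of convex bodies (non-empty, compact, convex sets) in $\R^n$. For $\oZ\colon\cK^n\to\R$, we put $\oZ(\emptyset)=0$. We call $\oZ$ \emph{$m$-additive} if
\begin{equation}\label{ie}
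\oZ(K_1\cup\dots\cup K_m)=\sum_{\emptyset\ne J\subset\{1,\dots,m\}}(-1)^{|J|-1}\oZ(K_J),\qquad K_J=\bigcap_{j\in J}K_j,
\end{equation}
whenever $K_1,\dots,K_m\in\cK^n$ have a convex union. The $2$-additive functionals are the \emph{valuations}, and $\oZ$ satisfies the \emph{inclusion-exclusion principle} if it is $m$-additive for all $m$. This principle is necessary and sufficient for $\oZ$ to extend to a valuation on finite unions of convex bodies, and it underlies most dissection arguments in valuation theory (see \cite{KlainRota,LudwigMussnig,Schneider}).

Volland \cite{Volland} and Perles and Sallee \cite{PerlesSallee} proved the principle for all valuations on polytopes. Groemer \cite{Groemer} proved it for continuous valuations on $\cK^n$. Colesanti, Ludwig and Mussnig \cite{CLM} carried Groemer's theorem over to convex functions, where it is the first step towards their homogeneous decomposition theorem. Whether continuity can be dropped is an old question, recently listed as open in \cite{ITV}. (A passing remark in \cite{Knoerr} says that it cannot, but no example is given there.)

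We study a more demanding question. Could the principle follow from its instances with at most $m$ bodies, for some fixed $m$, at least for non-negative and locally bounded functionals with a large group of symmetries? We show that the answer is no for every $m$.

\subsection{}
The \emph{affine surface area} of $K\in\cK^n$ is
$$
\Omega(K)=\int_{\partial K}\kappa(K,x)^{\frac1{n+1}}\d\hm^{n-1}(x),
$$
where $\kappa(K,\cdot)$ is the generalized Gauss curvature. It is bounded on bounded subsets of $\cK^n$ and vanishes on polytopes and on bodies without interior points (see \cite{LudwigMussnig}).

\begin{theorem}\label{bodies}
For $m\ge2$ and $n\ge2m+1$, there is a valuation $\oZ\colon\cK^n\to\R$ that is $m$-additive but not $(m+1)$-additive, and that satisfies
$$
0\le\oZ(K)\le\Omega(K)\qquad\text{and}\qquad \oZ(\phi K)=|\det\phi|^{\frac{n-1}{n+1}}\,\oZ(K)
$$
for every $K\in\cK^n$ and every affine bijection $\phi$ of $\,\R^n$.
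\end{theorem}

In particular, for $n\ge5$ there are non-negative, locally bounded, translation and $\operatorname{SL}(n)$ invariant valuations with no extension to finite unions of convex bodies. There is little room to ask for more. An upper semicontinuous valuation with these invariance properties is a linear combination of Euler characteristic, volume and $\Omega$ by the theorem of Ludwig and Reitzner \cite{LudwigReitzner}. An increasing, translation invariant valuation is continuous by a theorem of McMullen \cite{McMullen}. In both cases the principle holds.

\subsection{}
Let $\operatorname{Conv}(\R^n)$ be the set of lower semicontinuous, convex functions $u\colon\R^n\to\R\cup\{+\infty\}$ with $u\not\equiv+\infty$. It contains the space $\fconvf$ of finite functions and the space $\fconvs$ of super-coercive functions, that is, of those with $u(x)/|x|\to+\infty$ as $|x|\to\infty$. On these spaces, $m$-additivity is defined by applying \eqref{ie} to epigraphs. Thus unions become pointwise minima, intersections become pointwise maxima, and $\oZ(+\infty)=0$.

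We use the terminology of \cite{CLM}. A functional $\oZ$ is \emph{epi-translation invariant} if it is invariant under translations of the epigraph. It is \emph{epi-homogeneous} of degree $\alpha$ if $\oZ(\lambda\sq u)=\lambda^\alpha\oZ(u)$ for $\lambda>0$, where $\epi(\lambda\sq u)=\lambda\epi u$. It is \emph{dually epi-translation invariant} if it is invariant under the addition of affine functions, and \emph{homogeneous} of degree $\alpha$ if $\oZ(\lambda u)=\lambda^\alpha\oZ(u)$ for $\lambda>0$.

\begin{theorem}\label{sc}
For $m\ge2$, $n\ge2m$ and $\alpha\in[0,n]$, there is a non-negative, epi-translation and $\operatorname{O}(n)$ invariant valuation on $\fconvs$ that is epi-homogeneous of degree $\alpha$ and is $m$-additive but not $(m+1)$-additive.
\end{theorem}

\begin{theorem}\label{finite}
For $m\ge2$, $n\ge2m$ and $\alpha\in[0,n]$, there is a non-negative, dually epi-translation and $\operatorname{O}(n)$ invariant valuation on $\fconvf$ that is homogeneous of degree $\alpha$ and is $m$-additive but not $(m+1)$-additive.
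\end{theorem}

So the inclusion-exclusion theorem of \cite{CLM} requires a regularity assumption in each degree of the homogeneous decomposition.

\subsection{}
Some restriction on the dimension is necessary. The next two results assume neither regularity nor invariance. The second case of Theorem \ref{positive} extends Volland's theorem, since the bodies $K_j$ need not be polytopes.

\begin{theorem}\label{positive}
Let $\oZ\colon\cK^n\to\R$ be a valuation and let $K_1,\dots,K_m\in\cK^n$ have a convex union. If $n\le2$, or if the union is a polytope, then \eqref{ie} holds.
\end{theorem}

\begin{theorem}\label{line}
Every valuation on $\operatorname{Conv}(\R)$, on $\operatorname{Conv}_{\rm sc}(\R)$ or on $\operatorname{Conv}(\R;\R)$ satisfies the inclusion-exclusion principle.
\end{theorem}

We do not decide whether all valuations on $\cK^3$ or $\cK^4$ satisfy the principle. Nor do we know whether, for fixed $n\ge3$, there is an $m$ such that $m$-additivity on $\cK^n$ implies it. By Theorem \ref{bodies}, such an $m$ is at least $n/2$. Our examples are obtained from Tychonoff's theorem and are not explicit.

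The paper is organized as follows. Section \ref{prelim} fixes notation. In Section \ref{rank}, the question is translated into one on repeated splittings of convex sets. Section \ref{large} contains the main construction, a cover by $m+1$ convex sets that survives any prescribed number of splittings into $m$ parts. In Section \ref{local}, such covers are used to build a valuation that is concentrated on a hypersurface without affine symmetries. Summing its affine images gives Theorems \ref{bodies}, \ref{sc} and \ref{finite} in Section \ref{proofs}. Theorems \ref{positive} and \ref{line} are proved in the last section.

\section{Preliminaries}\label{prelim}

We write $|A|$ for the Lebesgue measure of $A\subset\R^n$ and $\|\cdot\|$ for the maximum norm. Let $\cC^n$ be the family of closed convex subsets of $\R^n$, including $\emptyset$. The boundary $\partial K$ is always taken in $\R^n$.

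\subsection{}
Let $\cS\subset\cC^n$ contain $\emptyset$ and be closed under finite intersections. The examples to keep in mind are $\cC^n$, the convex bodies, and the epigraphs of one of our function spaces, each together with $\emptyset$. Let $\oZ\colon\cS\to\R$ satisfy $\oZ(\emptyset)=0$. For $K_1,\dots,K_l\in\cS$ with union $K\in\cS$, define the \emph{defect}
$$
\delta(\oZ;K_1,\dots,K_l)=\sum_{\emptyset\ne J\subset\{1,\dots,l\}}(-1)^{|J|-1}\oZ(K_J)-\oZ(K).
$$
The defect does not change if a set is repeated or if $\emptyset$ is added to the list. Hence an $m$-additive functional has defect zero for all $l\le m$.

\begin{lemma}\label{defect}
If $\,\oZ$ is $m$-additive on $\cS$, then $\oD(A)=\delta(\oZ;A\cap K_1,\dots,A\cap K_l)$ is $m$-additive on $\{A\in\cS\colon A\subset K\}$. Moreover, $\oD(A)=0$ if $A\subset K_i$ for some $i$.
\end{lemma}

\begin{proof}
Each functional $A\mapsto\oZ(A\cap K_J)$ is $m$-additive. If $A\subset K_i$, the terms for $J$ and $J\cup\{i\}$ cancel whenever $i\notin J\ne\emptyset$, and the term for $\{i\}$ cancels $\oZ(A)$.
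\end{proof}

For $\emptyset\ne Q\subset\R^n$, let $\chi_Q(K)=1$ if $Q\subset K$ and $\chi_Q(K)=0$ otherwise. Since $\chi_Q(K_J)=\prod_{j\in J}\chi_Q(K_j)$, we have
\begin{equation}\label{chi}
\delta(\chi_Q;K_1,\dots,K_l)=\begin{cases}-1&\text{if $Q\subset K$ and $Q\not\subset K_j$ for all $j$,}\\ \phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}
In particular, all defects of $\chi_Q$ vanish if $Q$ is a single point.

\subsection{}
We need the following standard facts (see \cite{RockafellarWets,Schneider}). A convex function is twice differentiable almost everywhere in the interior of its domain (Aleksandrov's theorem), and the boundary of the domain is a null set. If $u\in\fconvs$, its conjugate $u^*$ is finite. The subdifferentials $\partial u$ and $\partial u^*$ are inverse to each other, and the subdifferential of a finite convex function maps bounded sets to bounded sets. We also use that two functions have the same Taylor expansion of order one or two at a density point of the set where they agree, provided both expansions exist.

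\section{The Rank of a Cover}\label{rank}

Fix $m\ge2$ and finitely many sets $K_i\in\cC^n$. We say that $A\in\cC^n$ has \emph{rank $0$} if $A\subset K_i$ for some $i$. It has \emph{rank at most $r+1$} if it is the union of $m$ closed convex sets of rank at most $r$. The rank of $A$ is the least possible $r$, and it is infinite if there is none. By intersecting, we see that the rank does not increase when we pass to a closed convex subset. A related notion is the split rank in integer programming, which can also be infinite \cite{CKS}. There only very special splittings are allowed, while here all splittings into convex sets are.

\begin{lemma}\label{choice}
Let $A^j=A^j_1\cup\dots\cup A^j_m$ for $j=1,\dots,N$, where all sets belong to $\cC^n$. If $P\in\cK^n$ has rank greater than $N$, then there is a convex body $Q\subset P$, contained in no $K_i$, such that
$$
\delta(\chi_Q;A_1^j,\dots,A_m^j)=0\qquad\text{for }j=1,\dots,N.
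$$
\end{lemma}

\begin{proof}
Start with $Q=P$. If the $j$th defect is not zero, then $Q\subset A^j$ by \eqref{chi}. So $Q$ is the union of the sets $Q\cap A^j_l$, and for one of them the rank drops by at most one. Replace $Q$ by this set. The $j$th defect is now zero, and it stays zero for all non-empty subsets of $Q$. After at most $N$ steps, all $N$ defects vanish and the rank of $Q$ is still positive.
\end{proof}

The rank tells exactly which instances of the principle follow from $m$-additivity.

\begin{proposition}\label{criterion}
Let $K_1,\dots,K_l\in\cK^n$ have a convex union $K$. Then $\delta(\oZ;K_1,\dots,K_l)=0$ for every $m$-additive $\oZ\colon\cK^n\to\R$, if and only if $K$ has finite rank with respect to $K_1,\dots,K_l$.
\end{proposition}

\begin{proof}
By induction on the rank, the functional $\oD$ of Lemma \ref{defect} vanishes on all subsets of $K$ of finite rank. Conversely, let $K$ have infinite rank. On the compact space of all maps $\oZ\colon\cK^n\to\{0,1\}$, consider the closed conditions given by the identities \eqref{ie} and by $\delta(\oZ;K_1,\dots,K_l)=-1$. By Lemma \ref{choice} and \eqref{chi}, any finite number of them is satisfied by some $\chi_Q$. Hence all of them can be satisfied at once.
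\end{proof}

\section{Covers of Large Rank}\label{large}

\begin{proposition}\label{model}
Let $m\ge2$, $d\ge2m$ and $r\in\N$. There are finite convex functions $v_0,\dots,v_m$ on $\R^d$ whose minimum $v$ is convex, and a polytope $P\subset\epi v$ whose rank with respect to $\epi v_0,\dots,\epi v_m$ is greater than $r$.
\end{proposition}

It suffices to treat $d=2m$, since the functions may be taken to be independent of further variables. We first construct a cover of a convex cone. The construction takes place on a logarithmic scale, where sums behave like maxima, as in tropical convexity.

\subsection{}
The indices $i,a\in\{0,\dots,m\}$ are read modulo $m+1$. Set
$$
\sigma=\frac1{2m+2},\qquad S=\sigma+{\mathbb Z},
$$
and choose $b\ge m$ with $b^\sigma>2m^r$. For $s\in S$, let $\ell_{i,s}(x)=b^sx_i+b^{-s}x_{i+1}$. Define the convex cones
\begin{align*}
M&=\big\{(x,t)\in(0,\infty)^{m+1}\times\R^{m+1}\colon t_i\le\sqrt{x_ix_{i+1}}\ \text{ for all }i\big\},\\
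M_i&=\big\{(x,t)\in M\colon b^\sigma t_i\le\ell_{i,s}(x)\ \text{ for all }s\in S\big\}.
\end{align*}
The \emph{position} of $(x,t)\in M$ is the vector $p\in\R^{m+1}$ with $x_a=b^{2p_a}$. Multiplying $(x,t)$ by a positive number adds the same constant to all coordinates of $p$. With $d_i=p_{i+1}-p_i$, we have
\begin{equation}\label{cosh}
\ell_{i,s}(x)=\sqrt{x_ix_{i+1}}\,\big(b^{s-d_i}+b^{d_i-s}\big).
\end{equation}

\begin{lemma}\label{cover}
$M=M_0\cup\dots\cup M_m$.
\end{lemma}

\begin{proof}
If $(x,t)\in M\setminus M_i$, then \eqref{cosh} gives $s_i\in S$ with $|d_i-s_i|<\sigma$. Suppose that this holds for all $i$. Since $\sum_i d_i=0$, we obtain $|\sum_i s_i|<(m+1)\sigma=\frac12$. But $\sum_is_i\in\frac12+{\mathbb Z}$.
\end{proof}

\subsection{}
Call $(x,t)\in M$ \emph{$(i,c)$-marked} if all coordinates of $t$ are non-negative and $\ell_{i,s}(x)\le c\,t_i$ for some $s\in S$. This property is invariant under multiplication by positive numbers. If $0<c<b^\sigma$, an $(i,c)$-marked point is not in $M_i$.

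All cubes are parallel to the axes. For $N\in\N$, a convex cone $A\subset M$ is called \emph{$(N,c)$-rich} if there are $\rho\ge1$ and a cube $W\subset\R^{m+1}$ of side $N\rho$ with the following property: for every $q\in W$ and every $i$, the cone $A$ contains an $(i,c)$-marked point whose position $p$ satisfies $\|p-q\|\le\rho$.

\begin{lemma}\label{rich}
Let $N'=(4m+2)\big((2N)^m+1\big)$. If an $(N',c)$-rich cone $A$ is the union of convex cones $A_1,\dots,A_m$, then some $A_l$ is $(N,mc)$-rich.
\end{lemma}

\begin{proof}
Let $\rho$ and $W$ be as in the definition for $A$, and set $\rho_1=(4m+2)\rho$. The points $q\in W$ with $q-(\rho_1,\dots,\rho_1)\in W$ form a cube $W_1$ of side $(2N)^m\rho_1$.

\begin{claim}
For $q\in W_1$ and $j\in\{0,\dots,m\}$, there is a point $z_j\in A$, with position within distance $\rho_1$ of $q$, that is $(i,mc)$-marked for all $i\ne j$.
\end{claim}

By cyclic symmetry, let $j=m$. For $i=0,\dots,m-1$, define $q^i\in W$ by $q^i_a=q_a$ for $a\in\{i,i+1\}$ and $q^i_a=q_a-\rho_1$ otherwise. Choose an $(i,c)$-marked point $(x^i,t^i)\in A$ whose position $p^i$ satisfies $\|p^i-q^i\|\le\rho$. Define $\bar p\in\R^{m+1}$ by
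$$
\bar p_0=q_0,\qquad \bar p_{i+1}-\bar p_i=p^i_{i+1}-p^i_i\quad\text{for }i=0,\dots,m-1.
$$
Then $\|\bar p-q\|\le2m\rho$. Rescale $(x^i,t^i)$ so that its position agrees with $\bar p$ in the coordinates $i$ and $i+1$. This shifts the position by at most $(2m+1)\rho$. For $a\notin\{i,i+1\}$, the new $a$th coordinate of the position is therefore at most
$$
q_a-\rho_1+\rho+(2m+1)\rho=q_a-2m\rho\le\bar p_a.
$$
Set $\bar x_a=b^{2\bar p_a}$. After the rescaling, $x^i_a\le\bar x_a$ for all $a$, with equality for $a\in\{i,i+1\}$. So the sum $z_m=(x,t)$ of the $m$ points $(x^i,t^i)$ lies in $A$ and satisfies $\bar x_a\le x_a\le m\bar x_a$ for all $a$. As $b\ge m$, its position is within $2m\rho+\frac12\le\rho_1$ of $q$. If $s\in S$ is such that $\ell_{i,s}(x^i)\le c\,t^i_i$, then
$$
\ell_{i,s}(x)\le m\,\ell_{i,s}(\bar x)=m\,\ell_{i,s}(x^i)\le mc\,t^i_i\le mc\,t_i.
$$
This proves the claim.

Two of the $m+1$ points $z_0,\dots,z_m$ lie in the same cone $A_l$. We give $q$ such an index $l$ as its color. For every $i$, the cone $A_l$ then contains an $(i,mc)$-marked point with position within $\rho_1$ of $q$.

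It remains to find a cube in which one color is well distributed. We use the argument behind Brown's lemma on piecewise syndetic sets \cite{Brown}. Suppose that only $k\ge1$ colors occur in a cube $W'\subset W_1$ of side $(2N)^k\rho_1$. This is true for $k=m$ and $W'=W_1$. Divide $W'$ into cubes of side $(2N)^{k-1}\rho_1$, and fix a color $l$ that occurs in $W'$. If $l$ is missing from one of the small cubes, pass to this cube and replace $k$ by $k-1$. This cannot happen for $k=1$. So at some stage $l$ occurs in all small cubes. Then $W'$ and $\rho'=2(2N)^{k-1}\rho_1$ show that $A_l$ is $(N,mc)$-rich.
\end{proof}

\subsection{}
We now complete the proof of Proposition \ref{model}. Set $N_0=1$ and $N_{k+1}=N_k'$. For each $i$ and each integer point of $[0,N_r]^{m+1}$, add $\sigma$ to the coordinate $i+1$. Take the point of $M$ with this position and with $t_a=\sqrt{x_ax_{a+1}}$ for all $a$. It has $d_i\in S$, so it is $(i,2)$-marked by \eqref{cosh}. These finitely many points generate a convex cone that is $(N_r,2)$-rich, with $\rho=1$. Its intersection with the hyperplane $\{x_0=1\}$ is a polytope $P$.

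On this hyperplane, put $\tau_i=t_i-t_0$ and use the coordinates $y=(x_1,\dots,x_m,\tau_1,\dots,\tau_m)$ and $h=-t_0$. The sections of $M$ and $M_i$ are the epigraphs of
$$
w(y)=\max_a\big(\tau_a-\sqrt{x_ax_{a+1}}\,\big)\qquad\text{and}\qquad
w_i(y)=\max\Big\{w(y),\ \tau_i-b^{-\sigma}\inf_{s\in S}\ell_{i,s}(x)\Big\}.
$$
These functions are finite and convex on $(0,\infty)^m\times\R^m$, and $w=\min_iw_i$ by Lemma \ref{cover}. Let $L$ be the projection of $P$ to the $y$-space, and choose a convex body $L'\subset(0,\infty)^m\times\R^m$ that contains $L$ in its interior. For large $\lambda$, the convex function $g=\min_Lw+\lambda\dist(\cdot,L)$ exceeds all $w_i$ on $\partial L'$. Set $v_i=\max\{w_i,g\}$ on $L'$ and $v_i=g$ elsewhere. Then each $v_i$ is finite and convex on $\R^{2m}$ and agrees with $w_i$ on $L$. The minimum of the $v_i$ arises from $w$ in the same way, so it is convex too.

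Suppose that $P$ has rank at most $r$. Apply Lemma \ref{rich} $r$ times to the cones generated by the parts of successive splittings. This gives a subset of $P$ of rank $0$ that generates a $(1,2m^r)$-rich cone. Since $2m^r<b^\sigma$, this subset is contained in no $M_i$, and hence in no $\epi v_i$. This contradiction proves Proposition \ref{model}.\hfill$\Box$

\section{A Valuation Concentrated on a Hypersurface}\label{local}

Let $m\ge2$ and $d\ge2m$. Define
$$
f(x)=\sum_{j=1}^d\big(x_j^2+x_j^4\big),\qquad T=\{x\in\R^d\colon0<x_1<\dots<x_d<1\}.
$$
Note that $\det\nabla^2f\ge1$. We write $\hat x=(x,f(x))$ and $\Sigma=\{\hat x\colon x\in T\}$.

\begin{lemma}\label{rigid}
If $\phi$ and $\psi$ are different affine bijections of $\,\R^{d+1}$, then $\hm^d(\phi\Sigma\cap\psi\Sigma)=0$.
\end{lemma}

\begin{proof}
Suppose that $\phi\hat x\in\Sigma$ for all $x$ in a subset of $T$ of positive measure. We have to show that $\phi$ is the identity. Let $F(x,t)=t-f(x)$. The polynomial $x\mapsto F(\phi\hat x)$ vanishes identically, so $F$ divides $F\circ\phi$. Both have degree four, and thus $F\circ\phi=cF$ with $c\ne0$.

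Write $\phi(x,t)=(Ax+te+x_0,\,a(x,t))$ with $a$ affine. The terms of degree four give $\sum_j(Ax+te)_j^4=c\sum_jx_j^4$. Hence $e=0$ and $c>0$. Taking Hessian determinants, we see that $\prod_j(Ax)_j^2$ is a non-zero multiple of $\prod_jx_j^2$. So $A$ is $c^{1/4}$ times a signed permutation matrix. The terms of degree three now give $x_0=0$, those of degree two give $c=1$, and the remaining ones give $a(x,t)=t$. Finally, the only signed permutation that maps a point of $T$ into $T$ is the identity.
\end{proof}

Choose pairwise disjoint closed balls $B_k\subset T$ for $k\in\N$, with centers $c_k$, whose union is dense in $T$ and has measure less than $|T|$. (Place small balls one after the other, running through a countable base of the topology.) Set
$$
E=T\setminus\bigcup\nolimits_kB_k.
$$
Then $|E|>0$. The radii tend to zero, and every neighborhood of a point of $E$ meets infinitely many balls. So every point of $E$ is the limit of a subsequence of $(c_k)$.

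\begin{lemma}\label{implant}
There are finite, super-coercive, convex functions $u_0,\dots,u_m$ on $\R^d$ whose minimum $u$ is convex, and polytopes $P_k\subset\epi u$ for $k\in\N$, with the following properties. The rank of $P_k$ with respect to $\epi u_0,\dots,\epi u_m$ is greater than $k$, and all points of $P_k$ are within distance $1/k$ of $\hat c_k$.
\end{lemma}

\begin{proof}
Fix $k$ and take $v_i$, $v$ and $P$ from Proposition \ref{model} with $r=k$. Raise the affine function tangent to $f$ at $c_k$ by a small constant $\eta>0$. We obtain an affine function $a$ with $a<f$ on $\partial B_k$ and $a>f$ on a small closed ball $B'\subset B_k$ centered at $c_k$. Let $\theta$ be a homothety such that $\theta B'$ contains the projection of $P$ to $\R^d$. Set
$$
u_i^k=\max\{f,\ a+\varepsilon\,v_i\circ\theta\}\ \text{ on }B_k,\qquad u_i^k=f\ \text{ elsewhere.}
$$
For small $\varepsilon>0$, the maximum is given by its first entry near $\partial B_k$ and by its second entry on $B'$. Hence $u_i^k$ is convex, and so is $\min_iu_i^k$, which arises from $v$ in the same way.

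Let $P_k$ be the image of $P$ under the affine bijection $(y,h)\mapsto(\theta^{-1}y,\,a(\theta^{-1}y)+\varepsilon h)$. It lies over $B'$, so its rank with respect to the sets $\epi u_i^k$ is that of $P$. It is as close to $\hat c_k$ as required if $\eta$, $B'$ and $\varepsilon$ are small.

Finally, set $u_i=\sup_ku_i^k$. This convex function equals $u_i^k$ on $B_k$ and equals $f$ outside the balls. Hence $\min_iu_i=\sup_k\min_iu_i^k$ is convex.
\end{proof}

For $K\in\cC^{d+1}$, let $E(K)=\{x\in E\colon\hat x\in\partial K\}$.

\begin{proposition}\label{Y}
There is a functional $\oY\colon\cC^{d+1}\to\R$ with the following properties.
\begin{itemize}
\item[(a)] $0\le\oY(K)\le|E(K)|$ for all $K\in\cC^{d+1}$.
\item[(b)] If $K_1,\dots,K_l\in\cC^{d+1}$ have a convex union, then $\delta(\oY;K_1,\dots,K_l)\ge0$, with equality if $l\le m$.
\item[(c)] If $H\in\cC^{d+1}$ contains all $P_k$, then $\delta(\oY;H\cap\epi u_0,\dots,H\cap\epi u_m)=|E|$.
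\end{itemize}
\end{proposition}

\begin{proof}
The functionals that satisfy (a) form a product of compact intervals. Each instance of (b) or (c) defines a closed subset of this product. By Tychonoff's theorem, it suffices to satisfy finitely many instances. Let $\cL$ be the finite family of all sets at which $\oY$ is evaluated in these instances, and let $N$ be the number of those instances of (b) in which $l\le m$. By repeating sets, we may assume that $l=m$ in these.

For $k\ge N$, apply Lemma \ref{choice} to $P_k$ and these $N$ instances. We obtain a convex body $Q_k\subset P_k$ that lies in no $\epi u_i$. Choose $z_k\in Q_k$ and set
$$
\oY_k=\chi_{\{z_k\}}-\chi_{Q_k}.
$$
This functional takes values in $\{0,1\}$. By \eqref{chi}, all its defects are non-negative, the $N$ selected defects vanish, and the defects in (c) are equal to $1$. Since $Q_k$ is connected,
\begin{equation}\label{away}
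\oY_k(K)=0\qquad\text{if }P_k\cap\partial K=\emptyset.
\end{equation}

For $x\in E$, let $k(x)$ be the least $k\ge N$ such that $P_k\cap\partial K=\emptyset$ for all $K\in\cL$ with $\hat x\notin\partial K$. Such a $k$ exists, because a subsequence of $(P_k)$ converges to $\{\hat x\}$. The number $k(x)$ depends only on which of the finitely many closed sets $\partial K$ contain $\hat x$, so it is a Borel function of $x$. Define
$$
\oY(K)=\int_E\oY_{k(x)}(K)\d x\quad\text{for }K\in\cL,
$$
and $\oY(K)=0$ for all other $K$. By \eqref{away}, the integrand vanishes outside $E(K)$, which gives (a). The selected instances of (b) and (c) follow by integration.
\end{proof}

\section{Proof of Theorems \ref{bodies}, \ref{sc} and \ref{finite}}\label{proofs}

Let $G$ be a group of affine bijections of $\R^{d+1}$ that preserves the family $\cS\subset\cC^{d+1}$, and let $\omega\colon G\to(0,\infty)$ be a homomorphism. For $K\in\cS$, set
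\begin{equation}\label{sum}
\oZ(K)=\sum_{\phi\in G}\omega(\phi)\,\oY(\phi^{-1}K).
\end{equation}
All terms are non-negative, and the sum is defined as the supremum of the finite partial sums. Suppose that it is finite for every $K\in\cS$. Then $\oZ(\phi K)=\omega(\phi)\oZ(K)$ for $\phi\in G$, and
$$
\delta(\oZ;K_1,\dots,K_l)=\sum_{\phi\in G}\omega(\phi)\,\delta(\oY;\phi^{-1}K_1,\dots,\phi^{-1}K_l).
$$
By Proposition \ref{Y}\,(b), the functional $\oZ$ is $m$-additive, and there is no cancellation in this sum. Therefore $\delta(\oZ;K_1,\dots,K_l)\ge\delta(\oY;K_1,\dots,K_l)$. Now use Proposition \ref{Y}\,(c), taking for $H$ a large ball in the case of convex bodies and $\R^{d+1}$ in the case of epigraphs. It shows that $\oZ$ is not $(m+1)$-additive. So it only remains to choose $G$ and $\omega$ and to bound \eqref{sum}.

\subsection{}
For Theorem \ref{bodies}, let $d=n-1$, let $G$ be the group of all affine bijections, and let $\omega(\phi)=|\det\phi|^{(n-1)/(n+1)}$. For a Borel subset $A$ of a smooth hypersurface with positive definite second fundamental form, let $\mu(A)$ be the integral of $\kappa^{1/(n+1)}$ over $A$. It is classical that $\mu(\phi A)=\omega(\phi)\mu(A)$ (see \cite{Schneider}). For $A\subset T$,
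$$
\mu(\{\hat x\colon x\in A\})=\int_A(\det\nabla^2f)^{\frac1{n+1}}\d x\ge|A|.
$$
By Proposition \ref{Y}\,(a), every $K\in\cK^n$ thus satisfies
$$
\omega(\phi)\,\oY(\phi^{-1}K)\le\omega(\phi)\,\mu\big(\Sigma\cap\partial(\phi^{-1}K)\big)=\mu(\phi\Sigma\cap\partial K).
$$

If $K$ has no interior points, the right side is zero, since a hyperplane meets $\phi\Sigma$ in a null set. Otherwise, almost every point of $\phi\Sigma\cap\partial K$ is a density point of this set at which $\partial K$ is twice differentiable. At such a point, the two hypersurfaces have the same Gauss curvature. Hence
$$
\mu(\phi\Sigma\cap\partial K)=\int_{\phi\Sigma\cap\partial K}\kappa(K,x)^{\frac1{n+1}}\d\hm^{n-1}(x).
$$
By Lemma \ref{rigid}, the sets $\phi\Sigma$ overlap only in null sets. So every finite partial sum of \eqref{sum} is at most $\Omega(K)$. This proves Theorem \ref{bodies}.\hfill$\Box$

\subsection{}
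For Theorems \ref{sc} and \ref{finite}, let $d=n$. We consider maps
$$
\phi(x,t)=(\nu\vartheta x+x_0,\ \lambda t+a(x))
$$
with $\lambda>0$ and $\vartheta\in\operatorname{O}(n)$, and we set $\omega(\phi)=\lambda^\alpha$. For $\fconvs$, let $G$ consist of the maps with $\nu=\lambda$, $x_0\in\R^n$ and $a$ constant. For $\fconvf$, let $G$ consist of the maps with $\nu=1$, $x_0=0$ and $a$ affine. In each case, the identity $\oZ(\phi K)=\omega(\phi)\oZ(K)$ expresses the asserted invariance and homogeneity.

Let $u$ belong to the space in question, and put $A_\phi=E(\phi^{-1}\epi u)$. After removing a null set from $A_\phi$, we may assume for every $x\in A_\phi$ that $y=\nu\vartheta x+x_0$ is an interior point of $\dom u$ at which $u$ is differentiable. Then $u(y)=\lambda f(x)+a(x)$ on $A_\phi$. Keeping only density points, we also have
$$
\nabla u(y)=\nu^{-1}\vartheta\big(\lambda\nabla f(x)+\nabla a\big).
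$$
Let $A'_\phi$ be the set of these points $y$, and let $A''_\phi$ be the set of these gradients. Since $\nabla f$ is injective and $\det\nabla^2f\ge1$,
\begin{equation}\label{sizes}
|A'_\phi|=\nu^n|A_\phi|,\qquad|A''_\phi|\ge(\lambda/\nu)^n|A_\phi|.
\end{equation}

For $\phi\ne\psi$, the set $A'_\phi\cap A'_\psi$ is null by Lemma \ref{rigid}. The set $A''_\phi\cap A''_\psi$ is null as well. Indeed, $u^*$ is differentiable at almost all of its points. Each such point is the gradient of $u$ at only one $y$, which must lie in $A'_\phi\cap A'_\psi$, and on $A'_\phi$ the gradient agrees with a smooth map.

Let $B$ be a ball centered at the origin that contains $T$ and $\nabla f(T)$. If $u\in\fconvs$, then $A''_\phi\subset B$ and $A'_\phi\subset\partial u^*(B)$. If $u\in\fconvf$, then $A'_\phi\subset B$ and $A''_\phi\subset\partial u(B)$. In both cases, these sets lie in a bounded set that does not depend on $\phi$. Moreover, $\{\nu,\lambda/\nu\}=\{1,\lambda\}$, and $\lambda^\alpha\le1+\lambda^n$ for $\alpha\in[0,n]$. By Proposition \ref{Y}\,(a) and \eqref{sizes},
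$$
\oZ(\epi u)\le\sum_{\phi\in G}(1+\lambda^n)\,|A_\phi|\le\sum_{\phi\in G}\big(|A'_\phi|+|A''_\phi|\big)<\infty.
$$
This proves Theorems \ref{sc} and \ref{finite}.\hfill$\Box$

\section{Polytopes and Low Dimensions}\label{low}

In this section we prove Theorems \ref{positive} and \ref{line}. Let $K=K_1\cup\dots\cup K_m$. By Lemma \ref{defect}, it suffices to prove the following statement in each case.
\begin{itemize}
\item[$(*)$] If $\oD$ is a valuation on the members of $\cS$ contained in $K$, and $\oD(A)=0$ whenever $A\subset K_i$ for some $i$, then $\oD(K)=0$.
\end{itemize}
This is trivial for $m=1$.

\subsection{}
We first consider convex bodies. Given finitely many hyperplanes, a \emph{cell} is obtained by choosing for each of them one of its two closed half-spaces or the hyperplane itself, and intersecting $K$ with the chosen sets. By the valuation property, $\oD(K)$ is a linear combination of the values of $\oD$ on cells. If $K_1\cap\dots\cap K_m=\emptyset$, a fine grid has only cells that miss some $K_i$, by the Lebesgue number lemma. Each such cell is covered by $m-1$ of the sets. Using induction on $m$, we may therefore assume that there is a point $o\in K_1\cap\dots\cap K_m$.

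Let $K$ be a polytope. We also use induction on $\dim K$, the case $\dim K=0$ being trivial. The polytope $K$ is the union of the pyramids $\conv(\{o\}\cup F)$, where $F$ runs through the facets that do not contain $o$. Choose hyperplanes through $o$ such that each cell lies in one pyramid. A cell other than $\{o\}$ is then of the form $\conv(\{o\}\cup F')$, with a polytope $F'$ contained in such a facet. The functional $A\mapsto\oD(\conv(\{o\}\cup A))$ is a valuation on the convex bodies in $F'$. It vanishes if $A\subset K_i$, because $o\in K_i$. By induction it vanishes at $F'$. Hence $\oD$ vanishes on all cells, and $(*)$ holds.

\subsection{}
Since convex bodies in $\R$ are polytopes, it remains to treat convex bodies in $\R^2$ and epigraphs in $\R^2$. We treat both at once by means of a continuous real function $\pi$ on $K\setminus\bigcap_iK_i$.

For convex bodies, cut $K$ by a line through $o$. So we may assume that $K$ lies in a closed half-plane with $o$ on its boundary. Let $\pi(x)$ be the angle between $x-o$ and a fixed direction of the boundary line. The points of $K$ with a given angle form a segment starting at $o$. For epigraphs, let $\pi$ be the first coordinate. The points of $K$ with a given first coordinate form a vertical ray. In both cases we call these segments or rays \emph{fibers}. Each fiber is contained in some $K_i$, namely in any one that contains the far end of the segment or the lowest point of the ray. For every other index $j$, the part of the fiber outside $K_j$ is connected.

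Consider the pairs $(i,U)$, where $U$ is a connected component of $K\setminus K_i$. Each $\pi(U)$ is an interval, and by the last paragraph every real number belongs to at most $m-1$ of these intervals. So we can color the pairs with $m-1$ colors in such a way that different pairs of the same color have disjoint intervals. For finitely many pairs, shrink the intervals to compact ones with the same pairwise intersections, and color greedily from left to right. The general case follows from the theorem of de Bruijn and Erd\H{o}s \cite{deBruijnErdos}.

Let $K_{i,c}$ be obtained from $K$ by removing all components of $K\setminus K_i$ of color $c$. Each point of $K\setminus K_i$ lies in an open half-plane $H$ that misses $K_i$, and $K\cap H$ is connected. Thus every component is a union of such sets $K\cap H$, and $K_{i,c}$ is closed and convex. Since $K_i\subset K_{i,c}\subset K$, it belongs to $\cS$ in each of the cases considered. By construction,
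$$
\bigcap\nolimits_cK_{i,c}=K_i\qquad\text{and}\qquad K_{i,c}\cup K_{j,c}=K\quad\text{for }i\ne j.
$$
Hence every $A\in\cS$ with $A\subset K$ satisfies
$$
\oD(A)=\oD(A\cap K_{i,c})+\oD(A\cap K_{j,c})-\oD(A\cap K_{i,c}\cap K_{j,c}).
$$
Apply this successively for all colors $c$ and all pairs $i\ne j$. Then $\oD(K)$ becomes a linear combination of values $\oD(A)$, where for each $c$ there is at most one index $i$ with $A\not\subset K_{i,c}$. There are $m$ indices and only $m-1$ colors. So some $i$ satisfies $A\subset K_{i,c}$ for all $c$, which means that $A\subset K_i$ and $\oD(A)=0$. This proves $(*)$ and completes the proof of Theorems \ref{positive} and \ref{line}.\hfill$\Box$

\end{document}
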